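\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\let\ep=\varepsilon
\let\vp=\varphi
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cC{{\mathcal C}}
\def\tX{{\widetilde X}}
\def\tw{{\widetilde\omega}}

\title[Zero mass along subvarieties]
{On the residual Monge-Amp\`ere mass of plurisubharmonic functions along compact subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zero mass conjecture of Guedj and Rashkovskii is true under circular symmetry, and false in general. We study it along a compact subvariety $V$ of positive dimension and codimension $p\geq 2$, where the answer turns out to depend on whether $V$ can move. If $V$ is exceptional, or if its normal bundle is not pseudoeffective, then the residual mass and the Lelong number along $V$ satisfy $\tau^p\leq C\nu$, without any symmetry or regularity assumption. The circular symmetric theorem is the case of a rational curve with normal bundle $\cO(-1)^{\oplus p}$. In the other direction, the conjecture fails along every subvariety of a projective manifold that has a moving multiple.
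\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a plurisubharmonic function near $0\in\bC^p$ that is locally bounded outside the origin. The zero mass conjecture of Guedj and Rashkovskii predicted that the residual Monge-Amp\`ere mass $\tau_u(0)=(dd^cu)^p(\{0\})$ vanishes whenever the Lelong number $\nu_u(0)$ does, see \cite{DGZ}, \cite{Ra16}.

It was confirmed under toric symmetry by Rashkovskii \cite{Ra01}, and under circular symmetry by Li \cite{Li23} for $p=2$ and by He, Li and Xu \cite{HLX} for all $p$. Deng, Li, Liu, Wang and Zhou \cite{DLLWZ} obtained an optimal estimate for functions of finite log truncated threshold, which unifies these results. However, the conjecture has recently been disproved.

\begin{theorem}[Li--Xia \cite{LX}]
\label{thm-LX}
For each $p\geq2$, there is a plurisubharmonic function $u$ near $0\in\bC^p$, continuous outside the origin, with $\nu_u(0)=0$ and $\tau_u(0)=1$.
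\end{theorem}

A version on projective space is due to Qin \cite{Qin}. In global problems, the poles of a current usually fill a subvariety instead of a point. In this paper we ask what remains of the conjecture in that situation.

Let $(X,\omega)$ be a compact K\"ahler manifold, and let $V\subset X$ be an irreducible analytic subset of dimension $d\geq1$ and codimension $p\geq2$. Denote by $\cP(X,V)$ the family of $\omega$-plurisubharmonic functions that are locally bounded on $X\setminus V$. For $\vp$ in this family, let $\nu_V(\vp)$ be the generic Lelong number along $V$. The current $(\omega+dd^c\vp)^p$ is well defined, and we denote by $\tau_V(\vp)$ the coefficient of $[V]$ in its Siu decomposition. We say that \emph{the zero mass conjecture holds along $V$} if
\begin{equation}
\label{int-001}
\nu_V(\vp)=0\ \Longrightarrow\ \tau_V(\vp)=0\qquad\text{for all }\vp\in\cP(X,V).
\end{equation}

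These two numbers are the Lelong number and the residual mass of $\vp$ on almost every transversal slice. By Theorem \ref{thm-LX}, the implication is false in a coordinate chart, so no local argument can prove it. Our first result is that the global geometry of $V$ can restore it, in a uniform and quantitative form.

\begin{theorem}[Theorem \ref{thm-est}]
\label{thm-A}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $V$ is exceptional, i.e.\ it can be contracted to a point;
\item[(b)] $V$ is smooth, and its normal bundle is not pseudoeffective.
\end{enumerate}
Then there is a constant $C=C(X,\omega,V)$ such that
\begin{equation}
\label{int-002}
[\tau_V(\vp)]^p\leq C\,\nu_V(\vp)\qquad\text{for all }\vp\in\cP(X,V).
\end{equation}
In particular, the zero mass conjecture holds along $V$.
\end{theorem}

Nothing is assumed here on the symmetry of $\vp$, or on the speed at which it tends to $-\infty$. A circular symmetric function on $\bC^p$ induces a plurisubharmonic function near the zero section of $\cO(-1)^{\oplus p}\to\bP^1$. Hence the zero mass theorem of \cite{HLX} is a special case, see Corollary \ref{cor-circ}.

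Both (a) and (b) prevent $V$ from moving. Our second result shows that a hypothesis of this kind is necessary.

\begin{theorem}[Theorem \ref{thm-fail}]
\label{thm-B}
Let $X$ be projective, and assume that one of the following holds:
\begin{enumerate}
\item[(a)] a multiple of $V$ belongs to a non-constant irreducible algebraic family of effective cycles;
\item[(b)] $V$ is a curve, and there is a morphism $f:\Sigma\to X$ from a smooth projective surface, generically finite onto its image, such that the intersection matrix of the curves in $f^{-1}(V)$ is not negative definite;
\item[(c)] $V$ is the zero section in the projective completion $X$ of a vector bundle that has a pseudoeffective line subbundle.
\end{enumerate}
Then there is a $\vp\in\cP(X,V)$, continuous outside $V$, with $\nu_V(\vp)=0$ and $\tau_V(\vp)>0$. If $X$ is homogeneous, then this applies to every $V$, and $\vp$ can be chosen with zero Lelong number at every point of $X$.
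\end{theorem}

A single parameter of deformation is enough in (a), however negative the other normal directions are. For a complete intersection, the entire Monge-Amp\`ere current can be made residual: in Theorem \ref{thm-ci} we solve $T^p=\tau[V]$, $\tau>0$, with a closed positive $(1,1)$-current $T$ whose Lelong numbers all vanish. Combining the two theorems, we obtain complete answers in the following cases.

\begin{cor}[Corollaries \ref{cor-curve} and \ref{cor-diag}]
\label{cor-C}
\
\begin{enumerate}
\item[(i)] Let $N$ be a vector bundle of rank at least two on a smooth rational or elliptic curve. The zero mass conjecture holds along the zero section if and only if $N^*$ is ample. The same is true in any genus, provided that the maximal slope of $N$ is non-zero.
\item[(ii)] Let $M$ be a projective manifold of dimension at least two with $c_1(M)=0$. The zero mass conjecture holds along the diagonal of $M\times M$ if and only if $\pi_1(M)$ is finite.
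\end{enumerate}
\end{cor}

The new observation behind Theorem \ref{thm-A} is that a residual mass without Lelong number pushes $V$ off itself. Truncating $\vp$ at the level $-t$ replaces $\tau_V(\vp)[V]$ by a cohomologous closed current $\Theta_t$. If $\nu_V(\vp)=0$, then the mass of $\Theta_t$ stays at distance $e^{-o(t)}$ from $V$, and at these scales its negative part is negligible. Thus $\Theta_t$ behaves like a deformation of $V$ as an effective cycle.

The first half of this argument (Lemma \ref{lem-inner}) is a variant of the known estimates for functions of logarithmic growth, see \cite{Ra16}, \cite{DLLWZ}. The closest precedent for the second half is the log-convexity of higher Lelong numbers due to Demailly and Pham \cite{DP}, and developed in \cite{Pham}. It shows that an isolated singularity with zero Lelong number has zero higher Lelong numbers below the top degree. Our limit current on the exceptional divisor is in the spirit of the tangent currents of Dinh and Sibony \cite{DS}. In Theorem \ref{thm-B}, the idea of iterating small perturbations of high powers is taken from \cite{LX}; variable degrees and homogeneous coordinates were used in \cite{Qin}. What we add is a branched covering of $X$ on which such an iteration can be run along the whole of $V$, without creating other poles nearby.

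The two theorems do not cover every subvariety. For bundles on curves, the one remaining case is that of Mumford's examples, see Remark \ref{rem-gap}. We also do not know whether the exponent in \eqref{int-002} is optimal.

\section{Plurisubharmonic functions with a compact singular set}

In this section we collect the basic facts on the residual mass along $V$. We normalize $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $(dd^c\log|z|)^p=\delta_0$ on $\bC^p$. We write $n=d+p$, $\omega_\vp=\omega+dd^c\vp$ and $|V|=\int_V\omega^d$. For a vector bundle $N$, we denote by $\bP(N)$ the bundle of lines in $N$. We call $N$ \emph{pseudoeffective} if the line bundle $\cO(1)$ on $\bP(N^*)$ is pseudoeffective.

\subsection{The residual mass}
Let $\vp_1,\dots,\vp_q\in\cP(X,V)$ with $q\leq p$. By \cite[III.4]{Dem}, the product $\omega_{\vp_1}\wedge\dots\wedge\omega_{\vp_q}$ is a closed positive current cohomologous to $\omega^q$, and it is continuous along decreasing sequences. By the Skoda--El Mir theorem and the support theorems \cite[III.2]{Dem}, it has no mass on $V$ if $q<p$, and
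\begin{equation}
\label{pre-001}
\mathbf 1_V\,\omega_{\vp_1}\wedge\dots\wedge\omega_{\vp_p}=\tau_V(\vp_1,\dots,\vp_p)\,[V]
\end{equation}
for a non-negative constant. We put $\tau_V(\vp)=\tau_V(\vp,\dots,\vp)$ and $\nu_V(\vp)=\min_{z\in V}\nu_\vp(z)$.

These numbers make sense for quasi-plurisubharmonic functions defined only near $V$, and they are homogeneous of degrees $p$ and $1$. The next lemma shows that the property \eqref{int-001} depends only on the germ of $X$ along $V$.

\begin{lemma}
\label{lem-ext}
Let $\vp$ be quasi-plurisubharmonic on a neighborhood $U$ of $V$, and locally bounded (resp.\ continuous) on $U\setminus V$. Then $\vp$ agrees near $V$ with a quasi-plurisubharmonic function on $X$ that is locally bounded (resp.\ continuous) on $X\setminus V$.
\end{lemma}
\begin{proof}
Take neighborhoods $U_1\Subset U_2\Subset U$ of $V$, and a smooth function $h$ on $X$ with $h<\vp$ near $\partial U_1$ and $h>\vp$ near $\partial U_2$. Use $\vp$ on $U_1$, $\max\{\vp,h\}$ on $U_2\setminus U_1$, and $h$ elsewhere.
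\end{proof}

\subsection{Slices}
Near a smooth point of $V$, take coordinates $(z',z'')\in\bC^p\times\bC^d$, defined near the closed unit polydisc, in which $V=\{z'=0\}$. By a \emph{slice} we mean a set $\{z''=\mathrm{const}\}$.

\begin{lemma}
\label{lem-slice}
On almost every slice, the mixed residual mass of $\vp_1,\dots,\vp_p$ at $z'=0$ is $\tau_V(\vp_1,\dots,\vp_p)$, and the Lelong number of $\vp$ at $z'=0$ is $\nu_V(\vp)$.
\end{lemma}
\begin{proof}
After adding a smooth potential, the functions are plurisubharmonic. If they are smooth, then the measure $dd^c\vp_1\wedge\dots\wedge dd^c\vp_p\wedge d\lambda(z'')$ is the integral, against the Lebesgue measure $d\lambda(z'')$, of the mixed measures on the slices. This identity passes to the limit along the standard regularizations. Indeed, the masses on the slices are uniformly bounded by the Chern--Levine--Nirenberg inequality, since the functions are bounded near $|z'|=1$. Restricting the identity to $V$ gives the first claim.

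The Lelong number $\nu(z'')$ on a slice is the slope at $-\infty$ of the convex function $M(z'',x)=\sup_{|z'|\leq e^x}\vp$, and it is at least $\nu_V(\vp)$. Fix $c>\nu_V(\vp)$. By Kiselman's minimum principle \cite{Kis}, the function $\inf_{x<0}\{M(z'',x)-cx\}$ is plurisubharmonic or identically $-\infty$. In the latter case all slopes are at least $c$, so that $\vp\leq c\log|z'|+O(1)$, which is impossible. Since this function is $-\infty$ on $\{\nu(z'')>c\}$, that set is pluripolar.
\end{proof}

The residual mass at a point can only increase in the following kind of limit.

\begin{lemma}
\label{lem-usc}
Let $v_j,v$ be plurisubharmonic on the unit ball $B_1\subset\bC^p$. Suppose that $v$ is continuous on $B_1\setminus\{0\}$, and that $v_j\to v$ locally uniformly there. If $\liminf_j\int_{B_r}(dd^cv_j)^p\geq1$ for every $r\in(0,1)$, then $\tau_v(0)\geq1$.
\end{lemma}
\begin{proof}
Let $\chi\geq0$ be a test function equal to $1$ near the origin. Then
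$$\int\chi\,(dd^cv_j)^p=\int v_j\,dd^c\chi\wedge(dd^cv_j)^{p-1}\longrightarrow\int\chi\,(dd^cv)^p,$$
because the convergence is uniform near the support of $dd^c\chi$. Now shrink the support of $\chi$.
\end{proof}

\section{The estimate on the residual mass}

In this section we prove Theorem \ref{thm-A}. The letters $C$, $c$ denote positive constants that depend only on $(X,\omega,V)$ and on the auxiliary choices made in the next subsection.

\subsection{Logarithmic weights}

\begin{defn}
A logarithmic weight for $V$ is an $\omega$-plurisubharmonic function $\rho\leq0$ that is smooth on $X\setminus V$, tends to $-\infty$ at $V$, and satisfies $\rho\geq C\log\operatorname{dist}(\cdot,V)-C$.
\end{defn}

Recall from \cite{Gra} that $V$ is \emph{exceptional} if there is a proper holomorphic map $\Psi:U\to U'$, from a neighborhood of $V$ onto a normal Stein space, that sends $V$ to a point $0$ and is biholomorphic from $U\setminus V$ onto $U'\setminus\{0\}$.

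\begin{lemma}
\label{lem-weight}
If $V$ is exceptional, then it has a logarithmic weight with $dd^c\rho\geq c\,\omega$ near $V$.
\end{lemma}
\begin{proof}
After shrinking, $U'$ is embedded in a ball. By Hironaka's Chow lemma \cite{Hir}, there are holomorphic functions $b=(b_0,\dots,b_l)$ on $U'$, with $0$ as their only common zero, such that the blow-up $\widehat U\subset U'\times\bP^l$ of the ideal $(b)$ maps holomorphically onto $U$. Near the fiber over $0$, the pull-back of $\omega$ to $\widehat U$ is dominated by a multiple of the product of the Euclidean and Fubini--Study metrics. Therefore
$$\rho_0=\log|b\circ\Psi|+|\Psi|^2$$
satisfies $dd^c\rho_0\geq c\,\omega$ near $V$. It has the required lower bound by the \L ojasiewicz inequality. Multiply $\rho_0$ by a cut-off function and by a small constant, and subtract a constant.
\end{proof}

If $V$ is smooth with normal bundle $N$, we use instead the blow-up $\pi:\tX\to X$ along $V$. Its exceptional divisor is $E=\bP(N)$, and $\cO(E)|_E=\cO_E(-1)$. For a suitable Hermitian metric on $\cO(E)$ and a small $\delta>0$, the function $\rho=\delta\log|s_E|$ descends to a logarithmic weight. It satisfies
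\begin{equation}
\label{est-001}
dd^c\rho=-\theta\ \text{ on }\tX\setminus E,\qquad \{\theta|_E\}=\delta\,c_1(\cO_E(-1)),
\end{equation}
where $\theta$ is a smooth closed form on $\tX$.

Given a logarithmic weight, we smooth it as follows. Fix a smooth convex function $g$ on $\bR$ that is constant on $(-\infty,-4]$, satisfies $g(x)=x$ for $x\geq-1$, and has $g''>0$ on $[-3,-2]$. For $s>0$, put
$$\rho_s=s\,g(\rho/s),\qquad\kappa_s=g'(\rho/s),\qquad\beta_s=s^{-1}g''(\rho/s)\,d\rho\wedge d^c\rho.$$
These are smooth on $X$. We have $-4s\leq\rho_s\leq0$, $0\leq\kappa_s\leq1$, $\beta_s\geq0$, and
\begin{equation}
\label{est-002}
\begin{split}
dd^c\rho_s&=\kappa_s\,dd^c\rho+\beta_s,\\
\omega_s:=\omega+dd^c\rho_s&=(1-\kappa_s)\,\omega+\kappa_s\,\omega_\rho+\beta_s\ \geq\ \beta_s.
\end{split}
\end{equation}

\subsection{A priori estimates}
Fix $\vp\in\cP(X,V)$ with $\vp\leq0$, and a constant $\Lambda\geq1$. We write
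$$\tau=\tau_V(\vp),\quad \nu=\nu_V(\vp),\quad T=\omega_\vp,\quad\vp_t=\max\{\vp,-t\},\quad T_t=\omega+dd^c\vp_t.$$
First we show that the Lelong number controls the mass of $T_t^p$ that lies exponentially close to $V$.

\begin{lemma}
\label{lem-inner}
We have
$$\limsup_{t\to\infty}\int_{\{\rho<-t/\Lambda\}}T_t^p\wedge\omega^d\leq C\Lambda^{p-1}\nu.$$
\end{lemma}
\begin{proof}
In this proof, put $s=t/(3\Lambda)$. Choose smooth functions $\chi_1,\dots,\chi_p:\bR\to[0,1]$, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$, such that $\chi_{j-1}=1$ on the support of $\chi_j$. We also write $\chi_j$ for the smooth function $\chi_j(\rho/s)$ on $X$. On the set $\{-3s\leq\rho\leq-2s\}$, equation \eqref{est-002} gives
$$\omega_s\geq c\,(\omega+\omega_\rho+s^{-1}d\rho\wedge d^c\rho).$$
Hence we have
\begin{equation}
\label{est-003}
\pm\,dd^c\chi_j\leq Cs^{-1}\chi_{j-1}\,\omega_s,\qquad j=2,\dots,p.
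\end{equation}
Consider the integrals
$$I_j=\int_X\chi_j\,T_t^j\wedge\omega_s^{p-j}\wedge\omega^d,\qquad
J_j=\int_X\chi_j\,T_t^{j-1}\wedge\omega_s^{p-j}\wedge\omega^{d+1}.$$
The integral in the statement is at most $I_p$. Integrating by parts, and using \eqref{est-003} and $|\vp_t|\leq3\Lambda s$, we obtain for $j\geq2$
\begin{equation}
\label{est-004}
I_j=J_j+\int_X\vp_t\,dd^c\chi_j\wedge T_t^{j-1}\wedge\omega_s^{p-j}\wedge\omega^d\leq J_j+C\Lambda I_{j-1}.
\end{equation}

Let $F\subset X\setminus V$ be compact. For large $t$, we have $T_t=T$, $\omega_s=\omega_\rho$ and $\chi_j=0$ near $F$. Thus
$$J_j\leq\int_X\omega^n-\int_FT^{j-1}\wedge\omega_\rho^{p-j}\wedge\omega^{d+1}.$$
The current $T^{j-1}\wedge\omega_\rho^{p-j}$ has bidegree $(p-1,p-1)$, so it has no mass on $V$. Exhausting $X\setminus V$, we get $J_j\to0$. The same argument and \eqref{pre-001} give
$$\limsup_{t\to\infty}I_1\leq\tau_V(\vp,\rho,\dots,\rho)\,|V|.$$
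On a slice we have $\rho\geq C\log|z'|-O(1)$. Therefore Lemma \ref{lem-slice} and Demailly's comparison theorem \cite[III.7]{Dem} imply $\tau_V(\vp,\rho,\dots,\rho)\leq C\nu$. The result follows by iterating \eqref{est-004}.
\end{proof}

To treat (a) and (b) together, let $\pi:\tX\to X$ be the identity in case (a), and the blow-up in case (b). Put $E=\pi^{-1}(V)$. We fix a K\"ahler form $\tw\geq\pi^*\omega$, denote the mass with respect to it by $\|\cdot\|$, and omit $\pi^*$ from the notation.

The current $T_t$ has bounded potentials on $\tX$. Hence $T_t^p$ has no mass on $E$, and its total mass does not depend on $t$ or $\vp$. It follows that $T^p$ has mass at most $C$ on $\tX\setminus E$. Its extension by zero, denoted by $R$, is closed by the Skoda--El Mir theorem. We introduce the closed current
$$\Theta_t=T_t^p-R.$$
By the plurifine locality of the Monge-Amp\`ere operator \cite{BT}, we can write
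$$\Theta_t=\Theta_t^+-\Theta_t^-,\qquad\Theta_t^+=\mathbf 1_{\{\vp\leq-t\}}T_t^p,\qquad\Theta_t^-=\mathbf 1_{\{\vp\leq-t\}}R.$$
The currents $\Theta_t^\pm$ are strongly positive. Their supports lie in any given neighborhood of $E$ for large $t$, and $\|\Theta_t^-\|\to0$. Moreover, \eqref{pre-001} gives
\begin{equation}
\label{est-005}
\int_{\tX}\Theta_t\wedge\omega^d=\tau|V|.
\end{equation}

\begin{lemma}
\label{lem-outer}
With $s=t/\Lambda$, we have
\begin{align}
\label{est-006}
\liminf_{t\to\infty}\int_{\tX}\kappa_s\,\Theta_t^+\wedge\omega^d&\geq\tau|V|-C\Lambda^{p-1}\nu,\\
\label{est-007}
\limsup_{t\to\infty}\|\Theta_t^-\wedge\omega_s\|&\leq C/\Lambda.
\end{align}
\end{lemma}
\begin{proof}
Since $\kappa_s=1$ on $\{\rho\geq-s\}$, the first inequality follows from \eqref{est-005} and Lemma \ref{lem-inner}. For the second, we use $\mathbf 1_{\{\vp\leq-t\}}\leq-\vp_t/t$ and integrate by parts against the closed current $R\wedge\tw^{d-1}$:
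$$\|\Theta_t^-\wedge\omega_s\|\leq\int_{\tX}\frac{-\vp_t}{t}\,R\wedge\omega\wedge\tw^{d-1}
+\int_{\tX}\frac{-\rho_s}{t}\,dd^c\vp_t\wedge R\wedge\tw^{d-1}.$$
The function $\vp$ is finite almost everywhere for $R$. So the first integral tends to zero by dominated convergence. Since $0\leq-\rho_s\leq4s$ and $dd^c\vp_t\wedge R\leq T_t\wedge R$, the second integral is at most
$$\frac{4}{\Lambda}\int_{\tX}T_t\wedge R\wedge\tw^{d-1}=\frac{4}{\Lambda}\int_{\tX}\omega\wedge R\wedge\tw^{d-1}\leq\frac C\Lambda.$$
\end{proof}

Note that \eqref{est-007} requires $d\geq1$. It has no analogue when $V$ is a point.

\subsection{The results}
For case (b), we need to pass from currents on $E=\bP(N)$ to the dual bundle $\varpi:P=\bP(N^*)\to V$. Put $\xi=c_1(\cO_P(1))$ and $\eta=c_1(\cO_E(1))$.

\begin{lemma}
\label{lem-dual}
Let $W$ be a closed positive current of bidimension $(d,d)$ on $E$, and write $\pi_*W=\mu[V]$. Then the class $\mu\,\xi+\varpi^*\pi_*(\eta\cdot\{W\})$ is pseudoeffective on $P$.
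\end{lemma}
\begin{proof}
Let $q_1,q_2$ be the projections of $E\times_VP$ onto $E$ and $P$. Both are $\bP^{p-1}$-bundles. The pairing of $N$ with $N^*$ is a section of $q_1^*\cO_E(1)\otimes q_2^*\cO_P(1)$. Let $\ell$ be the logarithm of its norm for a Hermitian metric on $N$, and let $\gamma$ be the curvature form, so that $\gamma+dd^c\ell\geq0$. The integral of $|\ell|$ over the fibers of $q_1$ is constant and finite. Hence $\ell$ is integrable against $q_1^*W$, and $(\gamma+dd^c\ell)\wedge q_1^*W$ is a closed positive current of bidegree $(p,p)$. Its push forward by $q_2$ is a closed positive $(1,1)$-current. It lies in the stated class, by the projection formula and base change.
\end{proof}

\begin{theorem}
\label{thm-est}
Assume that $V$ is exceptional, or that $V$ is smooth and its normal bundle is not pseudoeffective. Then $[\tau_V(\vp)]^p\leq C\nu_V(\vp)$ for all $\vp\in\cP(X,V)$.
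\end{theorem}
\begin{proof}
It is enough to prove, for all $\Lambda\geq1$,
\begin{equation}
\label{est-008}
\tau\leq C\,(\Lambda^{p-1}\nu+\Lambda^{-1}).
\end{equation}
Indeed, we let $\Lambda\to\infty$ if $\nu=0$, and take $\Lambda=\nu^{-1/p}$ if $0<\nu\leq1$. If $\nu>1$, we use $\tau|V|\leq\int_X\omega^n$. In the following, $s=t/\Lambda$.

\textbf{Step 1}. Let $V$ be exceptional, with the weight of Lemma \ref{lem-weight}. For large $t$, equation \eqref{est-002} gives $dd^c\rho_s\geq c\,\kappa_s\omega$ on the support of $\Theta_t^+$. Since $\Theta_t$ is closed, we have
$$0=\int_X\Theta_t\wedge dd^c\rho_s\wedge\omega^{d-1}\geq c\int_X\kappa_s\,\Theta_t^+\wedge\omega^d-\|\Theta_t^-\wedge\omega_s\|.$$
Then \eqref{est-008} follows from Lemma \ref{lem-outer}.

\textbf{Step 2}. Now let $V$ be smooth, with the weight \eqref{est-001}. We have $\Theta_t^+\wedge\beta_s\leq T_t^p\wedge\omega_s$ and $\Theta_t^-\wedge\beta_s\leq R\wedge\omega_s$. The masses of the right hand sides are cohomological, hence bounded. Along a sequence $t\to\infty$, we can therefore assume
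$$\kappa_s\Theta_t^+\to W,\qquad\Theta_t^\pm\wedge\beta_s\to S^\pm.$$
These limits are strongly positive and supported on $E$. We also have $\kappa_s\Theta_t\to W$, and \eqref{est-007} gives $\|S^-\|\leq C/\Lambda$.

Since $d\kappa_s\wedge d^c\kappa_s\leq Cs^{-1}\beta_s$, the Cauchy--Schwarz inequality shows that $d(\kappa_s\Theta_t)=d\kappa_s\wedge\Theta_t$ has mass $O(s^{-1/2})$. Hence $W$ is closed, and by the support theorem it is a closed positive current on $E$. Writing $\pi_*W=\mu[V]$, we infer from \eqref{est-006}
\begin{equation}
\label{est-009}
\mu\geq\tau-C\Lambda^{p-1}\nu.
\end{equation}

\textbf{Step 3}. Let $r$ be the composition of $\pi$ with the nearest point projection onto $V$. It is a smooth map from a neighborhood of $E$ to $V$, it equals $\pi$ on $E$, and its differential is complex linear at the points of $E$. Therefore $r_*S^\pm$ are positive $(1,1)$-currents on $V$, and $r_*S^-$ has mass at most $C/\Lambda$. By \eqref{est-001} and \eqref{est-002},
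$$dd^c(\rho_s\Theta_t)=\Theta_t\wedge\beta_s-\theta\wedge\kappa_s\Theta_t.$$
The current $\rho_s\Theta_t$ has compact support near $E$, so the push forward of the right hand side by $r$ is $d$-exact on $V$. Passing to the limit, we see that $r_*S^+-r_*S^-$ is closed, with class
$$\{r_*S^+-r_*S^-\}=\pi_*\{\theta\wedge W\}=-\delta\,\pi_*(\eta\cdot\{W\}).$$
By Lemma \ref{lem-dual}, the class $\mu\,\xi$ then contains a closed current $Q^+-Q^-$, where $Q^\pm$ are positive $(1,1)$-currents and $Q^-=\delta^{-1}\varpi^*r_*S^-$ has mass at most $C/\Lambda$.

On the other hand, there is a $c>0$ such that $Q^-$ has mass at least $c$ whenever $Q^\pm$ are positive and $Q^+-Q^-$ is a closed current in the class $\xi$. Otherwise there is a sequence of such pairs with $Q_j^-\to0$ in mass. Since $P$ is K\"ahler, the masses of $Q_j^+$ are bounded, and a limit is a closed positive current in $\xi$. This contradicts the assumption on $N$. We conclude that $\mu\leq C/\Lambda$, and \eqref{est-008} follows from \eqref{est-009}.
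\end{proof}

\section{Residual mass without Lelong numbers}

In this section $X$ is projective, and we prove Theorem \ref{thm-B}. We put $m_k=(k+1)!$ for $k\geq0$.

\subsection{The iteration}
The following lemma is an abstract form of the limiting process in \cite{LX}.

\begin{lemma}
\label{lem-limit}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $X$, $X'\subset X$ a non-empty Zariski open set, and $K\subset X$ a compact set. Suppose that for all $k\geq0$ and $\ep_1,\dots,\ep_k>0$ we are given an $\alpha$-plurisubharmonic function $\vp_k$, continuous on $X'$, such that
\begin{enumerate}
\item[(i)] $\vp_k\to\vp_{k-1}$ locally uniformly on $X'$ as $\ep_k\to0$;
\item[(ii)] $\nu_{\vp_k}\leq c_k$ on $K$, where $c_k\to0$ does not depend on the parameters.
\end{enumerate}
Then the $\ep_k$ can be chosen so that $\vp_k$ converges locally uniformly on $X'$ to an $\alpha$-plurisubharmonic function $\vp$ with $\nu_\vp=0$ on $K$.
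\end{lemma}
\begin{proof}
Let $\cC$ be the set of $\alpha$-plurisubharmonic functions that are continuous on $X'$, with the usual metric of locally uniform convergence on $X'$. By the compactness of normalized $\alpha$-plurisubharmonic functions, $\cC$ is complete, and convergence in $\cC$ implies convergence in $L^1(X)$. The Lelong number is jointly upper semicontinuous in the function and the point. Hence
$$\cC_k=\{\vp\in\cC:\ \nu_\vp<c_k+2^{-k}\text{ on }K\}$$
is open in $\cC$, and it contains $\vp_k$. By (i), we can choose inductively $\ep_k$ and a closed ball in $\cC_k$, centered at $\vp_k$ and of positive radius at most $2^{-k}$, so that these balls are nested. Their common point is $\vp$.
\end{proof}

We first apply it to a complete intersection, where no covering is needed.

\begin{theorem}
\label{thm-ci}
Let $L$ be a very ample line bundle, and suppose that $V$ is the common zero set of sections $f_1,\dots,f_p$ of $L$. Then there is a closed positive current $T\in c_1(L)$, with continuous potentials outside $V$ and zero Lelong number at every point, such that
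$$T^p=\frac{L^n}{L^d\cdot V}\,[V].$$
\end{theorem}
\begin{proof}
Fix a smooth metric on $L$ with curvature $\alpha$, and sections $h_k$ of $L^{m_k-1}$ with smooth divisors. Put $x_0=f_1$ and
$$x_k=x_{k-1}^{k+1}+\ep_kh_kf_2,\qquad
\vp_k=\max\{m_k^{-1}\log|x_k|,\ \log|f_2|,\dots,\log|f_p|\}.$$
We have $x_k=f_1^{m_k}$ on $\{f_2=0\}$, so the pole set of $\vp_k$ is $V$. As $\ep_k\to0$, the function $e^{\vp_k}$ converges uniformly to $e^{\vp_{k-1}}$. Let $a$ be the largest vanishing order of $f_2$. If $k>a$, then at a point of $V$ the order of $h_kf_2$ is at most $a+1$, which is less than the order of $x_{k-1}^{k+1}$. Hence $\nu_{\vp_k}\leq(a+1)/m_k$ on $V$. Let $\vp$ be given by Lemma \ref{lem-limit} with $X'=X\setminus V$ and $K=V$, and put $T=\alpha+dd^c\vp$.

Outside $V$, a local potential of $\alpha+dd^c\vp_k$ is, up to a pluriharmonic term, a continuous plurisubharmonic function of $p-1$ ratios of the sections $x_k,f_2^{m_k},\dots,f_p^{m_k}$. Thus $(\alpha+dd^c\vp_k)^p=0$ there. By locally uniform convergence, $T^p$ is supported on $V$. It is then a multiple of $[V]$, and its class determines the constant.
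\end{proof}

\subsection{Weakly movable subvarieties}
In general $V$ is not cut out by $p$ equations, even near $V$. The role of the equation $f_1$ will be played by a divisor on a variety of dimension $d+1$.

\begin{defn}
\label{def-mov}
We say that $V$ is weakly movable if there are an irreducible projective variety $\Sigma$ of dimension $d+1$, a morphism $f:\Sigma\to X$ generically finite onto its image, an effective Cartier divisor $D$ and a line bundle $A$ on $\Sigma$, such that
\begin{enumerate}
\item[(i)] $f(D)=V$, and $f$ has finite fibers over $U\setminus V$ for some neighborhood $U$ of $V$;
\item[(ii)] for every $m\geq1$, the bundle $\cO(mD)\otimes A$ has a section $h_m$ that does not vanish identically on any component of $D$.
\end{enumerate}
A compact set $K\subset V$ is admissible for these data if $f$ has finite fibers over $K$, and no $h_m$ has a zero on $D\cap f^{-1}(K)$.
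\end{defn}

The set $S_f\subset X$ over which $f$ has infinite fibers is algebraic of dimension at most $d-1$, and so is each $f(D\cap\{h_m=0\})$. Hence a very general point of $V$ is admissible.

\begin{lemma}
\label{lem-mov}
In each of the cases (a), (b), (c) of Theorem \ref{thm-B}, $V$ is weakly movable. If $X$ is homogeneous, then every $V$ is weakly movable, and the data can be chosen so that $K=V$ is admissible.
\end{lemma}
\begin{proof}
(a) Restrict the family to a curve, and take a non-constant component. We obtain a smooth projective curve $B$ and an irreducible subvariety $\Sigma\subset X\times B$ dominating $B$, with $\Sigma\neq V\times B$, whose fiber $D$ over some $b_0\in B$ has support $V$. Let $f$ be the projection to $X$. A fiber of $f$ is either finite or equal to $B$. The latter happens only over points common to all members of the family, and these lie in $V$. This gives (i) and the generic finiteness. Let $A$ be the pull-back of a line bundle of large degree on $B$. Then we can take for $h_m$ the pull-back of a section that does not vanish at $b_0$, and it has no zero on $D$.

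If $X$ is homogeneous under a connected algebraic group, then finitely many translates of $V$ have empty intersection. Join the corresponding group elements and the identity by an irreducible curve, and take the family of translates of $V$ over its normalization, completed to a projective curve. The members have no common point. So $f$ is finite, and $V$ is admissible.

(b) The intersection matrix has a non-zero integral vector of non-negative square. Since its off-diagonal entries are non-negative, we can take this vector to be an effective divisor. Its square being non-negative, the positive part of its Zariski decomposition is non-zero. A multiple of this part is a nef effective divisor $D\neq0$ supported in $f^{-1}(V)$. By the Hodge index theorem $f$ does not contract $D$, so $f(D)=V$. The set $S_f$ is finite, which gives (i). For (ii), take $A=K_\Sigma\otimes H^3$ with $H$ very ample. Then $\cO(mD)\otimes A$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity.

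(c) Let $L$ be the subbundle, $\Sigma=\bP(L\oplus\cO)\subset X$, and $D=V$. Then $\cO(D)=\cO(D_\infty)\otimes L$, where $D_\infty$ is the section at infinity. Since $L$ is pseudoeffective, there is a line bundle $A$ on $V$ such that $L^m\otimes A$ has a non-zero section for every $m\geq1$, see \cite[V.1.4]{Nak}. Multiply this section by the canonical section of $\cO(mD_\infty)$.
\end{proof}

\subsection{The branched covering}
Fix data as in Definition \ref{def-mov}. Let $Z\to\Sigma$ be the $\bP^1$-bundle that compactifies the total space of $A^{-1}$. It has dimension $d+2$, and we identify $\Sigma$ with its zero section. Let $M$ be the line bundle of the section at infinity, with canonical section $w_\infty$. The zero section is the divisor of a section $w$ of $M\otimes A^{-1}$. Consider the graph
$$\Gamma=\{(f(y),y):\ y\in\Sigma\}\subset X\times Z.$$
Choose a very ample line bundle $H$ on $X\times Z$ such that $\cI_\Gamma\otimes H$ is generated by global sections $G=(G_1,\dots,G_l)$. Let $Y\supset\Gamma$ be the common zero set of $d+2$ general sections of $\cI_\Gamma\otimes H^{n+1}$, and let $\pi:Y\to X$ be the projection.

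\begin{lemma}
\label{lem-cover}
The following properties hold:
\begin{enumerate}
\item[(i)] $\pi^{-1}(z)\setminus\Gamma$ is finite for every $z\in X$;
\item[(ii)] $Y\cap\{w=0\}$ has dimension at most $n-1$;
\item[(iii)] $\pi$ is a local biholomorphism at a general point of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $B\subset\{z\}\times Z$ be irreducible of positive dimension, and not contained in $\Gamma$. Some $G_i$ is non-zero on $B$, and its products with the sections of $H^n$ span a space of dimension at least $n+1$ on $B$. So vanishing on $B$ is a condition of codimension at least $n+1$. Apply this successively to the components outside $\Gamma$ of the partial intersections in $\{z\}\times Z$. It follows that the tuples of sections for which $\pi^{-1}(z)\setminus\Gamma$ is infinite form a set of codimension at least $n+1$. The corresponding set of pairs ($z$, tuple) is constructible and $\dim X=n$. Hence a general tuple is good for all $z$.

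(ii) The set $\{w=0\}$ has dimension $n+d+1$, and the linear system has no base point outside $\Gamma$. So the intersection has dimension at most $n-1$ outside $\Gamma$. Moreover, $\dim\Gamma=d+1\leq n-1$, because $p\geq2$.

(iii) Take a point of $\Gamma$ where $\Sigma$ is smooth and $f$ is an immersion. There the conormal space of $\Gamma$ surjects onto the cotangent space of $Z$. Hence the differentials of $d+2$ general sections are independent along $Z$, and the implicit function theorem applies.
\end{proof}

Put $X^\circ=X\setminus S_f$. Every component of $Y$ has dimension at least $n$. By (i), $\pi$ is therefore a finite branched covering over $X^\circ$, say with $q$ sheets. We discard the components of $Y$ that lie over $S_f$. For a function $u$ on $Y$, we denote by $\pi_*u$ its sum over the fibers above $X^\circ$, counted with the local degrees.

Now we run the iteration on $Y$. Let $\sigma$ be the canonical section of $\cO(D)$, and put $L=\cO(D)\otimes M$. Define sections $x_k$ of $L^{m_k}$, and functions $u_k$, by
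\begin{equation}
\label{con-001}
\begin{gathered}
x_0=\sigma w_\infty,\qquad x_k=x_{k-1}^{k+1}+\ep_k\,h_{m_k}\,w\,w_\infty^{m_k-1},\\
u_k=\max\{m_k^{-1}\log|x_k|,\ \log|G|\}.
\end{gathered}
\end{equation}
Here $H$ carries a Fubini--Study metric, and $L$ a quotient of two such metrics. Then all the $u_k$ are $\Omega$-plurisubharmonic for a fixed sum $\Omega$ of Fubini--Study forms. On $\Gamma$ we have $w=0$, and hence $x_k=x_0^{m_k}$. So the pole set of $u_k$ is
$$D'=\{(f(y),y):\ y\in D\}$$
for every $k$, and $\pi(D')=V$.

Computing on a resolution of $Y$, we obtain closed positive $(1,1)$-currents $\pi_*\Omega$ and $\pi_*(\Omega+dd^cu_k)$ on $X$. Write $\pi_*\Omega=\alpha+dd^c\psi$ with $\alpha$ smooth. The function $\psi$ is continuous on $X^\circ$, since the sum over the fibers of a local potential of $\Omega$ is continuous. Thus
\begin{equation}
\label{con-002}
\vp_k=\psi+\pi_*u_k
\end{equation}
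extends to an $\alpha$-plurisubharmonic function on $X$, and it is continuous on $X^\circ\setminus V$. As $\ep_k\to0$, the function $e^{u_k}$ converges uniformly to $e^{u_{k-1}}$. Hence $\vp_k\to\vp_{k-1}$ locally uniformly on $X^\circ\setminus V$.

\begin{lemma}
\label{lem-lelong}
For an admissible set $K$, there are constants $a$ and $k_0$, independent of the parameters, such that $\nu_{\vp_k}\leq a/m_k$ on $K$ for all $k\geq k_0$.
\end{lemma}
\begin{proof}
Near a point of $X^\circ$, take the product of the values of $w$ over the fibers of $\pi$, in local frames. This is a holomorphic function, and it is not identically zero by Lemma \ref{lem-cover}(ii). Its vanishing order is bounded on $K$ by a constant $a$.

Fix $z\in K$. In local coordinates, choose a line $\zeta\mapsto\ell(\zeta)$ through $z$, not contained in the branch locus, along which this function vanishes to order at most $a$. Put $e=q!$. There are holomorphic germs $\gamma_1,\dots,\gamma_q:(\bC,0)\to Y$ whose values at $\zeta$ form the fiber over $\ell(\zeta^e)$. Then
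$$\sum_j\operatorname{ord}_0(w\circ\gamma_j)\leq ae.$$
If $\gamma_j(0)\notin D'$, then $u_k\circ\gamma_j$ is bounded. If $\gamma_j(0)\in D'$, then $x_{k-1}$ vanishes at this point, while $h_{m_k}$ and $w_\infty$ do not. For $k\geq ae$, equation \eqref{con-001} gives in this case
$$\operatorname{ord}_0(x_k\circ\gamma_j)=\operatorname{ord}_0(w\circ\gamma_j).$$
Summing over $j$, the Lelong number of $\vp_k\circ\ell$ at $0$ is at most $a/m_k$. It is an upper bound for $\nu_{\vp_k}(z)$.
\end{proof}

\begin{lemma}
\label{lem-mass}
There is a non-empty Zariski open set $V^\circ\subset V_{\rm reg}\cap X^\circ$ with the following property. For every $z_0\in V^\circ$, every slice $\Pi$ through $z_0$, every $k$ and all values of the parameters, the residual mass of $\vp_k|_\Pi$ at $z_0$ is at least $1$.
\end{lemma}
\begin{proof}
Let $D_0$ be a component of $D$ that maps onto $V$. By Lemma \ref{lem-cover}(iii), there is an algebraic set $\Sigma'\subset\Sigma$, not containing $D_0$, such that $\pi$ is a local biholomorphism at $(f(y),y)$ for all $y\notin D_0\cup\Sigma'$. Put
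$$V^\circ=(V_{\rm reg}\cap X^\circ)\setminus f(D_0\cap\Sigma').$$

Given $z_0$ and $\Pi$, take $y_0\in D_0$ over $z_0$. The set $f^{-1}(\Pi)$ is defined by $d$ equations, so it contains an injective holomorphic germ $\gamma:(\bC,0)\to(\Sigma,y_0)$. The fiber of $f$ over $z_0$ is finite, and $\Pi\cap V=\{z_0\}$. Hence, for small $\zeta\neq0$, the point $\gamma(\zeta)$ lies outside $D\cup\Sigma'$, and $f\circ\gamma$ is an immersion at $\zeta$.

Let $O$ be the connected component containing $(z_0,y_0)$ of the preimage under $\pi$ of a small ball. Using local frames, define for small $b\in\bC$ the plurisubharmonic function
$$v_b=\Big((\pi|_O)_*\max\{m_k^{-1}\log|x_k-b|,\ \log|G|\}\Big)\Big|_\Pi.$$
It has isolated poles, and $v_b\to v_0$ locally uniformly outside $z_0$ as $b\to0$. Moreover, $\vp_k|_\Pi\leq v_0+O(1)$.

The function $x_k\circ\gamma=(x_0\circ\gamma)^{m_k}$ vanishes at $0$ to a finite order at least $m_k$. So for small $b\neq0$ the equation $x_k\circ\gamma=b$ has at least $m_k$ simple roots $\zeta_j\neq0$, and they tend to $0$ with $b$. Near $f(\gamma(\zeta_j))$, consider the sheet of $\pi$ through the point $(f(\gamma(\zeta_j)),\gamma(\zeta_j))$. Since the root is simple, we can take coordinates $(t_1,t')$ on $\Pi$ such that $t_1=x_k-b$ on this sheet, and $t'=0$ is the branch of $f\circ\gamma$. The sections $G$ vanish along the lift of this branch. Hence the term of $v_b$ coming from this sheet is at most
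$$\max\{m_k^{-1}\log|t_1|,\ \log|t'|\}+O(1),$$
and this maximum has residual mass $1/m_k$. Distinct roots that lie over the same point of $\Pi$ belong to distinct sheets, and the residual mass is superadditive. By the comparison theorem \cite[III.7]{Dem}, the measure $(dd^cv_b)^p$ has total mass at least $1$ at the points $f(\gamma(\zeta_j))$. Lemma \ref{lem-usc} gives $\tau_{v_0}(z_0)\geq1$, and the comparison theorem gives the same bound for $\vp_k|_\Pi$.
\end{proof}

\subsection{The results}
In view of Lemma \ref{lem-mov}, the following statement contains Theorem \ref{thm-B}.

\begin{theorem}
\label{thm-fail}
Let $V$ be weakly movable, and let $K\subset V$ be a non-empty admissible set. Then there is a $\vp\in\cP(X,V)$, continuous outside $V$, such that $\tau_V(\vp)>0$ and $\nu_\vp=0$ on $K$. In particular, the zero mass conjecture fails along $V$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-lelong}, the functions \eqref{con-002} satisfy the assumptions of Lemma \ref{lem-limit} with $X'=X^\circ\setminus V$. Let $\vp$ be the limit. Its Lelong numbers vanish on $K$, so $\nu_V(\vp)=0$. By Lemmas \ref{lem-mass} and \ref{lem-usc}, its residual mass is at least $1$ on every slice through a point of $V^\circ$. Condition (i) of Definition \ref{def-mov} says that $X'$ contains $U\setminus V$. Hence Lemma \ref{lem-ext} allows us to modify $\vp$ away from $V$, so that it becomes continuous on $X\setminus V$. Then $\tau_V(\vp)\geq1$ by Lemma \ref{lem-slice}, and a small positive multiple of $\vp$ belongs to $\cP(X,V)$.
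\end{proof}

\section{Applications}

\subsection{Circular symmetry}
First we recover the zero mass theorem of He, Li and Xu. The symmetry is only used to spread the function over a negative bundle.

\begin{cor}[\cite{HLX}]
\label{cor-circ}
Let $u$ be an $S^1$-invariant plurisubharmonic function on the unit ball of $\bC^p$, locally bounded outside the origin. If $\nu_u(0)=0$, then $\tau_u(0)=0$.
\end{cor}
\begin{proof}
A point of $N=\cO_{\bP^1}(-1)\otimes\bC^p$ can be written as $e\otimes z$, with a unit vector $e\in\bC^2$ and $z\in\bC^p$. By the symmetry, $\vp(e\otimes z)=u(z)$ is well defined and upper semicontinuous near the zero section $V$. By the maximum principle,
$$\vp(e\otimes z)=\max\{u(\lambda(e)z):\ \lambda\in(\bC^2)^*,\ |\lambda|\leq1\}.$$
Each map $e\otimes z\mapsto\lambda(e)z$ is holomorphic, so $\vp$ is plurisubharmonic. On each fiber it is a copy of $u$. Hence $\nu_V(\vp)=\nu_u(0)$ and $\tau_V(\vp)=\tau_u(0)$ by Lemma \ref{lem-slice}. Now apply Lemma \ref{lem-ext} and Theorem \ref{thm-est} on $X=\bP(N\oplus\cO)$.
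\end{proof}

\subsection{Curves}
For an irreducible curve $V$ in a projective manifold of dimension at least three, our results place the conjecture between two negativity conditions. It holds if $V$ is exceptional. If it holds, then $V$ is negative definite on every surface, in the sense of Theorem \ref{thm-B}(b). For a zero section, these conditions become ampleness and strict nefness.

\begin{cor}
\label{cor-curve}
Let $N$ be a vector bundle of rank $p\geq2$ on a smooth projective curve $V$, viewed as the zero section of $\bP(N\oplus\cO)$. The zero mass conjecture holds along $V$ if $\cO_{\bP(N)}(1)$ is ample. It fails if $\cO_{\bP(N)}(1)$ has non-positive degree on some curve. In particular, if $V$ has genus at most one or if $\mu_{\max}(N)\neq0$, then it holds if and only if $N^*$ is ample.
\end{cor}
\begin{proof}
The bundle $\cO_{\bP(N)}(1)$ is ample if and only if $N^*$ is, that is, if and only if $\mu_{\max}(N)<0$. In this case $V$ is exceptional \cite{Gra}, and Theorem \ref{thm-est} applies.

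An irreducible curve on which $\cO_{\bP(N)}(1)$ has non-positive degree dominates $V$. On its normalization, the tautological subbundle $L$ of the pull-back of $N$ has degree at least zero. The zero section of the ruled surface $\bP(L\oplus\cO)$ has self-intersection $\deg L$, and Theorem \ref{thm-B}(b) applies. Such a curve exists if $\mu_{\max}(N)>0$, because $N^*$ is then not nef. It also exists if $\mu_{\max}(N)=0$ and the genus is at most one. Indeed, a semistable bundle of degree zero then has a line subbundle of degree zero, by the classifications of Grothendieck and Atiyah.
\end{proof}

\begin{rem}
\label{rem-gap}
The remaining case is that $\cO_{\bP(N)}(1)$ has positive degree on every curve without being ample. This happens in Mumford's examples \cite[1.5.2]{Laz}, and we do not know the answer there. We also note that the normal bundle alone does not decide the question. Laufer \cite{Lau} found exceptional rational curves with normal bundle $\cO(1)\oplus\cO(-3)$. The conjecture holds along any such curve in a compact K\"ahler threefold, but it fails along the zero section of the same bundle.
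\end{rem}

\subsection{Diagonals}
Finally, we give an application of condition (b) in Theorem \ref{thm-A} where the normal bundle has trivial first Chern class.

\begin{cor}
\label{cor-diag}
Let $M$ be a projective manifold of dimension at least two with $c_1(M)=0$ in $H^2(M,\bR)$. The zero mass conjecture holds along the diagonal of $M\times M$ if and only if $\pi_1(M)$ is finite.
\end{cor}
\begin{proof}
By the Beauville--Bogomolov decomposition \cite{Bea}, there is a finite \'etale cover $q:M'\to M$ with $M'=A\times M_1\times\dots\times M_k$. Here $A$ is an abelian variety, and each $M_i$ is a simply connected Calabi--Yau or irreducible symplectic manifold. The group $\pi_1(M)$ is finite if and only if $A$ is a point.

If $\dim A>0$, let $b$ run over a curve in $A$ through the origin. The images of the maps $x\mapsto(q(x),q(x+b))$ form a non-constant family of cycles that contains a multiple of the diagonal. So the conjecture fails by Theorem \ref{thm-B}(a).

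Suppose that $A$ is a point, and take ample line bundles $H_i$ on $M_i$. By H\"oring and Peternell \cite[Theorem 1.6]{HP}, the bundle $T_{M_i}$ is not pseudoeffective. This means that there is a constant $c$ with $H^0(M_i,\operatorname{Sym}^aT_{M_i}\otimes H_i^j)=0$ for all $a>cj>0$. By the K\"unneth formula, the same holds on $M'$ with the constant $kc$. Hence $T_{M'}=q^*T_M$ is not pseudoeffective, and neither is $T_M$. Since $T_M$ is the normal bundle of the diagonal, Theorem \ref{thm-est} applies.
\end{proof}

\end{document}
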